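\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SV}{\Sigma V}
\newcommand{\VS}{V\Sigma}
\newcommand{\vb}{\mathrm{vb}}
\newcommand{\ac}{\mathrm{ac}}

\title{On the optimality of sampling for subset sum estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A large set of weighted items is to be summarized so that we can later estimate the weights of subsets from a given family. We ask how accurate a sample can be, and whether some other kind of summary can do better. We answer both questions for every family and every norm on the errors, in the worst case over the weights.

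Our basic theorem says that the best possible error is governed by one local quantity, which measures how close any $k$ items come to having a Radon partition. An unbiased sample of $O(k\log(2/\delta))$ items always stays within $1+\delta$ times this quantity, and $s$ samples cannot beat $1-s/k$ times it. It follows that sampling is universally optimal. Take any randomized summary made of $b$ bits, $b$ linear measurements and $b$ sampled items. An unbiased sample of $O(b)$ items matches its worst-case mean square error on every query, and matches it up to constant scaling for every symmetric convex loss. The variance guarantee can be met by a mergeable one-pass reservoir. We also remove the logarithmic loss from the general reduction of approximate Carath\'eodory bounds to discrepancy.
\end{abstract}

\section{Introduction}

Data bases and network monitors answer aggregate queries from small summaries of their data. A sample is a convenient summary. It consists of actual records, it gives unbiased estimates, and it can be used for queries that nobody anticipated. Szegedy and Thorup \cite{ST07} asked which sampling scheme estimates subset sums most accurately, and they settled this for the variance averaged over all subsets of a given size. The VarOpt scheme \cite{CDKLT11} later attained their optimum on a stream.

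Most query families are far from being all subsets of a given size. They consist of address ranges, boxes, halfspaces, or conjunctions of attributes. For such families a sample that exploits the structure can be much more accurate \cite{CCD11}, and there are many competing summaries that are not samples. In this paper we determine how accurate a sample can be for an arbitrary family, and we compare it with all these competitors.

We have items $i\in[n]$ with weights $w_i\ge0$ and total weight $W$. For a vector $a$ and a subset $I$ we write $a_I=\sum_{i\in I}a_i$. A \emph{sampling scheme with $s$ samples} maps $w$ to a random vector $\hat w$ with at most $s$ non-zero entries, all on items of positive weight. It estimates $w_I$ by $\hat w_I$. We call the scheme \emph{proper} if it is unbiased, non-negative, and exact on the total:
\[
\E[\hat w]=w,\qquad \hat w\ge0,\qquad \hat w_{[n]}=W .
\]
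All schemes that we construct are proper. Constants in $O(\cdot)$ are absolute unless we say otherwise.

\subsection{Performance measure}

Let $\F$ be a family of subsets of $[n]$, and let $Aw=(w_I)_{I\in\F}$ be the vector of true answers. Nothing below uses that the queries have coefficients $0$ and $1$, so $A$ may be any real matrix. We measure the errors with an arbitrary seminorm $|\cdot|$ on the space of answers, and put $\|z\|=|Az|$. The two main examples are
\[
\|z\|=\max_{I\in\F}|z_I|\qquad\text{and}\qquad \|z\|=\bigl(\E_{I}[z_I^2]\bigr)^{1/2},
\]
where in the second case $I$ follows any distribution on $\F$. If $I$ is a uniformly random subset of size $m$, then $\E\|\hat w-w\|^2$ is the average variance $V_{m:n}$ studied in \cite{ST07}. The family and the seminorm are fixed, and we consider the worst case over all weights with a given total. The usual norms on vectors are written $\|\cdot\|_1$ and $\|\cdot\|_2$.

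\subsection{A basic theorem}

For $2\le k\le n$, define the \emph{Radon gap}
\[
\rho_k=\max_{S\subseteq[n],\,|S|=k}\ \ \min_{p,q}\ \|p-q\|,
\]
where $p$ and $q$ range over probability vectors with disjoint supports inside $S$. For $k>n$, put $\rho_k=0$. Thus any $k$ items contain two disjoint weighted groups that look the same to the queries up to error $\rho_k$.

\begin{theorem}\label{thm:main}
Let $k\ge2$ and $0<\delta\le1$.
\begin{enumerate}
\item[(a)] There is a proper sampling scheme with $O(k\log(2/\delta))$ samples such that, for all weights and with probability one,
\[
\|\hat w-w\|\le(1+\delta)\,\rho_k W .
\]
\item[(b)] If $s<k\le n$, there are weights on which every scheme with $s$ samples that is exact on the total, biased or not, always has
\[
\|\hat w-w\|\ge(1-s/k)\,\rho_k W .
\]
\end{enumerate}
\end{theorem}

So $\rho_k$ is the optimal error, as precisely as we like, once we allow a constant factor in the number of samples. The number $n$ of items plays no role. Geometrically, the theorem says that an approximate Radon property implies an approximate Carath\'eodory property, for any set in any normed space. If every $k$ points of the set can be split into two parts whose convex hulls are within distance $\rho$, then every point of its convex hull is within $(1+\delta)\rho$ of a convex combination of $O(k\log(2/\delta))$ of its points.

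\subsection{Known kinds of summaries}

We compare sampling with the following broad class. A \emph{summary of size $b\ge1$} has free access to a random seed that is independent of the input. Given $w$, it stores three things.

\paragraph*{Bits.} A string of $b$ bits, which is an arbitrary function of $w$ and the seed. This covers any data structure that fits in $b$ bits, such as a histogram or a quantile summary.

\paragraph*{Samples.} A set $T$ of at most $b$ items of positive weight, and a vector $\tilde w$ of real estimates supported on $T$. Both are arbitrary functions of $w$ and the seed. This covers biased and signed sampling schemes and weighted coresets.

\paragraph*{Linear measurements.} The real vector $\Lambda w$, where the $b\times n$ matrix $\Lambda$ may depend on the seed, the string and $T$. This covers linear sketches such as Count-Min and CountSketch, with counters of unlimited precision.

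\medskip
The summary answers the queries with $D+A\tilde w$, where $D$ is an arbitrary function of the seed, the string, $T$ and $\Lambda w$. The only thing $D$ may not read is the values in $\tilde w$, since one arbitrary real number could encode the whole input. All maps are assumed measurable. The \emph{error} of the summary is the vector $D+A\tilde w-Aw$.

\subsection{Optimality of sampling}

The Radon gap limits all of these summaries.

\begin{theorem}\label{thm:lower}
Suppose $\rho_{8b+2}>0$. For every summary of size $b$ there is an input with $W=1$ on which the error has seminorm greater than $2^{-13}\rho_{8b+2}$ with probability at least $3/4$.
\end{theorem}

Together, Theorems \ref{thm:main} and \ref{thm:lower} show that sampling is optimal for each seminorm. In fact one sampling scheme can match a given summary in all respects at once. A \emph{loss} is a convex function $L$ from the space of answers to $[0,\infty)$ with $L(0)=0$ and $L(-x)=L(x)$. For a given summary, let $R(L)$ be the supremum of $\E[L(\text{error})]$ over all inputs with $W=1$. Let $\sigma_I^2$ be this supremum for $L(x)=x_I^2$, where $x_I$ is the coordinate of query $I$. Thus $\sigma_I^2$ is the worst-case mean square error of the summary on $I$.

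\begin{theorem}\label{thm:sim}
For every summary of size $b$ there is a proper sampling scheme with $O(b)$ samples such that, for all weights with $W=1$,
\begin{align*}
\Var[\hat w_I]&\le\sigma_I^2&&\text{for every } I\in\F,\\
\E\bigl[L\bigl(2^{-15}A(\hat w-w)\bigr)\bigr]&\le R(L)&&\text{for every loss } L .
\end{align*}
\end{theorem}

The second line includes the maximum error over all queries, and also exponential moments, which give confidence bounds. In particular, neither bias nor non-linear decoding can gain more than constant factors.

For the variance we can also work on a stream. A \emph{reservoir} sees each item once and cannot recover an item it has dropped. It is \emph{mergeable} if reservoirs for disjoint sets of items can be combined, in any order, with the same guarantees. As in \cite{ST07}, we write $\SV=\sum_i\Var[\hat w_i]$, and $V_{m:n}^{\mathrm{OPT}_N}$ for the least $V_{m:n}$ attained on the given weights by any unbiased scheme with $N$ samples.

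\begin{theorem}\label{thm:res}
There is a constant $C$ such that, for every summary of size $b$ and every $N\ge Cb$, there is a proper mergeable reservoir scheme with $2N$ samples that satisfies, for all weights,
\begin{align*}
\Var[\hat w_I]&\le\sigma_I^2\cdot N\,\SV\le\sigma_I^2\,W^2&&\text{for every } I\in\F,\\
V_{m:n}&\le V_{m:n}^{\mathrm{OPT}_N}&&\text{for every } m\in[n] .
\end{align*}
\end{theorem}

Thus one reservoir is as good as the tailored summary on the queries we anticipated, and as good as the optimal $N$-sample on the average over all subsets. The competing summary need not work on a stream.

\subsection{Discussion}

Three limitations should be kept in mind. First, we count samples, and storing $O(b)$ samples takes more than $O(b)$ bits. Second, the comparison with a summary is against its worst-case error. Only the last line of Theorem~\ref{thm:res} is a comparison on each individual input, as in \cite{ST07}. Third, the constants in our proofs are large, and we have not tried to make the schemes practical.

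\subsection{Contents}

Section~\ref{sec:app} gives an application and describes earlier work. Section~\ref{sec:proof} proves Theorem~\ref{thm:main}. Section~\ref{sec:any} treats arbitrary summaries and proves Theorems \ref{thm:lower} and \ref{thm:sim}. Section~\ref{sec:res} constructs the reservoir. Section~\ref{sec:cor} derives consequences for unweighted samples and for covering numbers, and Section~\ref{sec:end} concludes.

\section{Application scenario and related work}\label{sec:app}

\subsection{Range queries over flow records}

Suppose the items are flow records with $d$ ordered attributes, such as source address, destination address and time, and the anticipated queries are boxes. VarOpt ignores the attributes. On unit weights it is uniform sampling, so with $N\le n/2$ samples it has variance of order $W^2/N$ on a box holding half the items. Cohen, Cormode and Duffield \cite{CCD11} designed structure-aware samples for such queries in two passes, and observed that a single pass requires relaxing the VarOpt conditions.

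Any $k$ points can be signed so that every box has imbalance $O_d(\log^{d-1/2}k)$ \cite{Nik17}. By Lemma~\ref{lem:half} below, $\rho_{2k}=O_d(\log^{d-1/2}k/k)$. The sample from Theorem~\ref{thm:main} is itself a summary, so Theorem~\ref{thm:res} gives a one-pass reservoir with $2N$ items and variance $O_d(W^2\log^{2d-1}N/N^2)$ on every box. The reservoir keeps the average-variance guarantee for a subset identified only afterwards, such as the flows of a newly discovered attack.

\subsection{Relation to discrepancy}

The standard way to build a small sample for a structured family is to halve the data repeatedly using signings of low discrepancy \cite{MWW93}. Each halving adds its own error. This is harmless when the errors decay geometrically, as in the cases treated by Karnin and Liberty \cite{KL19}, who also give streaming coresets with polylogarithmic overhead. The best general reduction that we know is due to Reis and Rothvoss \cite{RR22}, following \cite{LSV86,DNTT18}. Its bound is a sum over all scales, and they give an example where the sum is too large by a logarithmic factor. Corollary~\ref{cor:disc} replaces the sum by a single term in all cases.

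Discrepancy has also been used to bound the number of bits in a summary from below, for example by Wei and Yi \cite{WY} for rectangles. A pigeonhole argument followed by halving turns a short deterministic summary into a sample, but again with one error term per halving. In Hilbert space, Li and Siegel \cite{LS24} bound the error of greedy sparse approximation by the entropy of the convex hull. Corollary~\ref{cor:ent} gives a bound of this kind in every normed space, with the optimal constant in the error.

\subsection{Relation to shattering}

Alon, Gonen, Hazan and Moran \cite{AGHM23} introduced the $\gamma$-VC dimension to study boosting, and bounded it using discrepancy. In our notation, with the maximum error over a symmetric class of $\pm1$ queries, it is the largest size $v$ of a set on which $\|a\|\ge\gamma\|a\|_1$ for all $a$. For $v\ge2$ we have $\rho_v\ge2\gamma$, and Lemma~\ref{lem:half} gives $\rho_{2v+2}<4\gamma$. So this dimension characterizes the size of weighted approximations: $O(v)$ samples give error $8\gamma W$, while $v/2$ samples that are exact on the total cannot give error below $\gamma W$.

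Our proofs borrow several known ideas. Comparing two random blocks goes back to Vapnik and Chervonenkis \cite{VC71}, and using the Sauer--Shelah lemma to find copies of $\ell_1^k$ goes back to Elton \cite{Elt83}. Volume lower bounds in arbitrary norms appear in \cite{DNTT18}. The reservoir combines the thresholds of \cite{DLT05,CDKLT11} with martingale steps as in the cube method \cite{DT04} and in Bansal's discrepancy algorithm \cite{Ban10}. The main new step is Lemma~\ref{lem:collect}. It moves weight directly onto a few items and pays only for the weight moved, which avoids the cascade of halvings.

\section{Proof of basic theorem}\label{sec:proof}

By scaling we assume $W=1$. We write $e_i$ for the unit vector of item $i$.

We start with part (b). Let $S$ attain the maximum in the definition of $\rho_k$. Splitting a vector into its positive and negative parts gives
\begin{equation}\label{eq:gap}
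\|a\|\ge\frac{\rho_k}{2}\,\|a\|_1\qquad\text{for all $a$ supported on $S$ with $a_S=0$.}
\end{equation}
Give each item of $S$ weight $1/k$. The vector $\hat w-w$ is supported on $S$, sums to zero, and equals $-1/k$ on at least $k-s$ items. Hence $\|\hat w-w\|_1\ge2(1-s/k)$, and (b) follows.

The rest of the section proves (a). We may assume $n\ge2$, and we fix any $\rho\ge\rho_k$.

\subsection{Random splits}

Consider a list $x_1,\dots,x_{16k}$ of items, with repetitions allowed, and a sign vector $g\in\{-1,1\}^{16k}$. Let $U$ be a set of positions. We say that $g$ is \emph{close on $U$} if there are probability vectors $p$ on $\{j\in U:g_j=1\}$ and $q$ on $\{j\in U:g_j=-1\}$ with
\[
\Bigl\|\sum_j p_je_{x_j}-\sum_j q_je_{x_j}\Bigr\|\le\rho .
\]
Otherwise $g$ is \emph{far on $U$}. This depends only on the signs in $U$, and if $g$ is far on $U$, then it is far on every subset of $U$. We call $g$ \emph{good} if it is close on every $U$ with $|U|\ge15k$. Note that $g$ is good if and only if $-g$ is.

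\begin{lemma}\label{lem:good}
A uniformly random sign vector with $8k$ signs of each kind is good with probability at least $3/4$.
\end{lemma}

\begin{proof}
On any $k$ positions some sign pattern is close. If the $k$ items are distinct, this is the definition of $\rho_k$. If two of them coincide, give these two opposite signs.

Fix $U$ with $|U|=15k$. By what we just saw, the far patterns on $U$ do not realize all $2^k$ patterns on any $k$ positions. The Sauer--Shelah lemma \cite{Sau72} says that such a family has at most $\sum_{i<k}\binom{15k}{i}\le(15e)^k$ members. There are $\binom{16k}{k}\le(16e)^k$ choices of $U$, and $2^k$ choices of signs outside $U$. So at most $(480e^2)^k<2^{12k}$ sign vectors are not good.

At least $2^{16k}/(16k+1)$ sign vectors have $8k$ signs of each kind. The failure probability is therefore at most $(16k+1)2^{-4k}$, which is below $1/4$ for $k\ge2$.
\end{proof}

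A good split lets us transfer much weight from one side to the other at small cost.

\begin{lemma}\label{lem:transfer}
Let $g$ be good, and let $c_1,\dots,c_{16k}>0$. There are $\theta_j\in[0,c_j]$, with $\theta_j=c_j$ for more than $k$ positions, and a number $\mu$ such that
\[
\sum_{j:g_j=1}\theta_j=\sum_{j:g_j=-1}\theta_j=\mu,\qquad \Bigl\|\sum_j g_j\theta_je_{x_j}\Bigr\|\le\rho\mu .
\]
\end{lemma}

\begin{proof}
Start with $\theta=0$ and $\mu=0$. Let $U=\{j:\theta_j<c_j\}$. While $|U|\ge15k$, take $p,q$ showing that $g$ is close on $U$, and add $t(p+q)$ to $\theta$, where $t>0$ is as large as the bounds $c_j$ permit. This increases $\mu$ by $t$, increases the seminorm by at most $\rho t$, and removes at least one position from $U$.
\end{proof}

\subsection{Collecting weight on a few items}

The next lemma moves a constant fraction of the weight onto $8k$ items, however many items there are.

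\begin{lemma}\label{lem:collect}
For every non-zero $u\ge0$ there are random vectors $y,d\ge0$ with $\E[y+d]=u$ such that, always, $y$ has at most $8k$ non-zero entries and
\[
\|y\|_1+\|d\|_1=\|u\|_1,\qquad \|y\|_1\ge\frac{\|u\|_1}{256},\qquad \|y+d-u\|\le\rho\,\|y\|_1 .
\]
\end{lemma}

\begin{proof}
Assume $\|u\|_1=1$ and let $\lambda=1/(16kn)$. From item $i$ cut $\lfloor u_i/\lambda\rfloor$ \emph{atoms} of weight $\lambda$. This gives at least $16kn-n$ atoms, of which we keep $8kn$. Partition them uniformly at random into $n$ blocks of $8k$ atoms.

Two blocks form a list of $16k$ items. Join them by an edge if the sign vector that is $1$ on one block and $-1$ on the other is good. Given the union of the two blocks, the split is uniformly random, so by Lemma~\ref{lem:good} the edge is present with probability at least $3/4$. By Markov's inequality, with probability at least $1/2$ the graph has at least $n(n-1)/4$ edges. Fix such a partition. Repeatedly delete blocks of degree less than $(n-1)/4$. There are too many edges for all blocks to be deleted, so we are left with a non-empty graph $H$ of minimum degree at least $(n-1)/4\ge n/8$.

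Apply Lemma~\ref{lem:transfer} once to each edge $\{B,B'\}$ of $H$, with all $c_j=\lambda$. Let $t_{BB'}=\sum_{j\in B}\theta_je_{x_j}$ and $t_{B'B}=\sum_{j\in B'}\theta_je_{x_j}$. Then
\[
\|t_{BB'}\|_1=\|t_{B'B}\|_1\ge\lambda k/2,\qquad \|t_{BB'}-t_{B'B}\|\le\rho\,\|t_{BB'}\|_1 .
\]
Now pick a block $B$ of $H$ uniformly at random, and let it take weight from all its neighbors in $H$:
\[
y=\sum_{B'\sim B}t_{BB'},\qquad d=u-\sum_{B'\sim B}t_{B'B}.
\]
The vector $y$ is supported on the items of $B$. We have $d\ge0$, because each atom lies in only one block $B'$ and gives up at most $\lambda$. The total is preserved, and $\|y\|_1\ge(n/8)(\lambda k/2)=1/256$. The error bound follows from the triangle inequality. Finally, when we sum $y+d-u$ over all choices of $B$, each edge contributes $t_{BB'}-t_{B'B}$ once and its negative once. Hence $\E[y+d]=u$.
\end{proof}

\subsection{Thinning}

Repeating Lemma~\ref{lem:collect} produces one group of items after another, with geometrically decreasing weights. We need a way to merge the light groups.

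\begin{lemma}\label{lem:thin}
Let $u\ge0$ have at least $32k$ non-zero entries. There is a random $u'\ge0$ with $\E[u']=u$ such that, always, $u'$ has the same total as $u$, has at least $k/2$ fewer non-zero entries, and satisfies $\|u'-u\|\le\rho\|u\|_1/2$.
\end{lemma}

\begin{proof}
Take two disjoint groups of $16k$ items from the support of $u$. For the first group, choose a good sign vector and apply Lemma~\ref{lem:transfer} with the entries of $u$ as the bounds $c_j$. The vector $z=\sum_jg_j\theta_je_{x_j}$ sums to zero and satisfies $|z_i|\le u_i$. Its seminorm is at most $\rho/2$ times the weight of the group. At least $k/2$ of the positions with $\theta_j=c_j$ have the same sign. Replacing $z$ by $-z$ if necessary, we get $z_i=-u_i$ on at least $k/2$ items of the group.

Construct $z'$ in the same way for the second group. Let $u'$ be $u+z-z'$ or $u-z+z'$, each with probability $1/2$. The first outcome drops at least $k/2$ items of the first group, and the second drops at least $k/2$ items of the second group.
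\end{proof}

To \emph{thin} a vector is to apply Lemma~\ref{lem:thin} until fewer than $32k$ non-zero entries remain. Thinning $u$ takes at most $n$ steps, so it changes $u$ by at most $n\rho\|u\|_1/2$ in seminorm. If $u$ has fewer than $40k$ non-zero entries, it takes at most $16$ steps and changes $u$ by at most $8\rho\|u\|_1$.

\subsection{The sampling scheme}

Let $r_0=\lceil256\ln(4096/\delta)\rceil$ and $r=\max\{r_0,\lceil256\ln(n/\delta)\rceil\}$.
\begin{enumerate}
\item Let $d_0=w$. For $t=1,\dots,r$, apply Lemma~\ref{lem:collect} to $d_{t-1}$ to get $y_t$ and $d_t$.
\item Thin $d_r$ to get $v_r$.
\item For $t=r,r-1,\dots,r_0+1$, thin $y_t+v_t$ to get $v_{t-1}$.
\item Output $\hat w=y_1+\dots+y_{r_0}+v_{r_0}$.
\end{enumerate}
Every step preserves non-negativity and the total, and is unbiased given the past. So the scheme is proper. It uses at most $8kr_0+32k=O(k\log(2/\delta))$ samples.

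Let $M_t=\|d_t\|_1$, which also equals $\|v_t\|_1$ for $t\ge r_0$. We have $M_t\le(255/256)M_{t-1}$, so $M_t\le e^{-t/256}$. The error of step 1 is at most $\rho\sum_t\|y_t\|_1\le\rho$. The error of step 2 is at most $n\rho M_r/2\le\delta\rho/2$. In step 3, each $y_t+v_t$ has fewer than $40k$ non-zero entries and total $M_{t-1}$. The error of step 3 is therefore at most
\[
8\rho\sum_{t=r_0}^{r-1}M_t\le2048\,\rho\,e^{-r_0/256}\le\delta\rho/2 .
\]
Taking $\rho=\rho_k$ completes the proof of Theorem~\ref{thm:main}.

\medskip
The proof is constructive once a bound $\rho\ge\rho_k$ is given. We need not test whether a sign vector is good. We run the loop of Lemma~\ref{lem:transfer} and see whether it finishes, and we redraw a partition or a sign vector until it is usable. The redrawing precedes the choice of the block $B$ or the coin toss, so it causes no bias. The scheme then needs an expected number, polynomial in $n$, $k$ and $\log(2/\delta)$, of distance computations between two convex hulls. For the maximum error over an explicit family, each of these is a linear program.

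\section{Arbitrary summaries}\label{sec:any}

\subsection{The lower bound}

The estimates in a summary need not have the right total, so we first remove the condition $a_S=0$ from \eqref{eq:gap}.

\begin{lemma}\label{lem:half}
If $2\le2h\le n$, there is a set $S'$ of $h$ items such that $\|a\|\ge\frac14\rho_{2h}\|a\|_1$ for every $a$ supported on $S'$.
\end{lemma}

\begin{proof}
Take $S$ as in \eqref{eq:gap} with $k=2h$. Let $p$ minimize $\|p\|$ among the real vectors supported on $S$ with $p_S=1$. The minimum exists because the dimension is finite. Let $S'$ consist of the $h$ items of $S$ with the smallest $|p_i|$.

Let $a$ be supported on $S'$ and put $t=a_S$. Then $\|tp\|\le\|a\|$, so $\|a-tp\|\le2\|a\|$. Moreover,
\[
\|a-tp\|_1\ge\|a\|_1-|t|\sum_{i\in S'}|p_i|+|t|\sum_{i\in S\setminus S'}|p_i|\ge\|a\|_1 .
\]
Now apply \eqref{eq:gap} to $a-tp$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
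Put $h=4b$, $\rho=\rho_{8b+2}$, $\beta=2^{-10}$ and $\eps=\beta\rho/8=2^{-13}\rho$. Lemma~\ref{lem:half} gives a set $S'=\{x_0,\dots,x_h\}$ on which $\|a\|\ge\rho\|a\|_1/4$. For $t$ uniform in $[0,1]^h$, consider the input
\[
w(t)=e_{x_0}+\frac1h\sum_{j=1}^ht_j(e_{x_j}-e_{x_0}),
\]
which is non-negative and has total $1$. It suffices to show, for each fixed seed, that the error has seminorm at most $\eps$ with probability less than $1/4$ over $t$.

Fix also the stored string and the sampled set $T\subseteq S'$. There are at most $2^{b+h+1}\le2^{3h/2}$ choices, and each determines $\Lambda$. Let $G$ be the set of $t$ that produce this string and this $T$, and have error at most $\eps$.

Suppose $t,t'\in G$ and $\Lambda w(t)=\Lambda w(t')$. The two inputs give the same $D$. Subtracting their errors gives $\|w(t)-w(t')-\tilde w+\tilde w'\|\le2\eps$. This vector is supported on $S'$, and $\tilde w,\tilde w'$ vanish outside $T$. Hence
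\begin{equation}\label{eq:fiber}
\sum_{1\le j\le h,\ x_j\notin T}|t_j-t'_j|\le\frac{8\eps h}{\rho}=\beta h .
\end{equation}

The linear part of $t\mapsto\Lambda w(t)$ has some rank $r\le b$. Choose $r$ independent rows, choose a set $J$ of $r$ columns with the largest absolute determinant in these rows, and multiply by the inverse of that submatrix. We get an $r\times h$ matrix $K$ with the same kernel. It is the identity on the columns $J$, and all its $r\times r$ minors are at most $1$ in absolute value. The map $t\mapsto(Kt,(t_j)_{j\notin J})$ preserves volume. The zonotope $K[0,1]^h$ has volume equal to the sum of the absolute values of the minors, which is at most $2^h$.

Choose $h/2$ indices $j$ with $j\notin J$ and $x_j\notin T$. By \eqref{eq:fiber}, for $t\in G$ with a given value of $Kt$, these coordinates lie in an $\ell_1$-ball of radius $\beta h$. The ball has volume $(2\beta h)^{h/2}/(h/2)!\le(4e\beta)^{h/2}$, and the other coordinates lie in $[0,1]$. By Fubini's theorem, $G$ has volume at most $2^h(4e\beta)^{h/2}$. Summing over the strings and the sets $T$, the probability of error at most $\eps$ is at most
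\[
2^{5h/2}(4e\beta)^{h/2}=(e/8)^{2b}<1/4 . \qedhere
\]
\end{proof}

\subsection{Simulating a summary by a sample}

\begin{proof}[Proof of Theorem~\ref{thm:sim}]
Let $s=O(b)$ be the number of samples in Theorem~\ref{thm:main}(a) for $k=8b+2$ and $\delta=1$. It does not depend on the seminorm. Fix $w$ with $W=1$. Let $\mathcal P$ be the set of distributions with mean $w$ on probability vectors that have at most $s$ non-zero entries. This set is convex and weakly compact.

First consider a single loss $L$ with $R(L)\le1$. The set $\{x:L(x)\le2\}$ is a closed, symmetric, convex neighborhood of $0$, so it is the unit ball of a seminorm $|\cdot|$. By Markov's inequality, on every input the error of the summary lies in this ball with probability at least $1/2$. Theorem~\ref{thm:lower} then shows that $\rho_{8b+2}\le2^{13}$ for this seminorm. By Theorem~\ref{thm:main}, some member of $\mathcal P$ always has $|A(\hat w-w)|\le2^{14}$. By convexity of $L$, it always has $L(2^{-15}A(\hat w-w))\le1$.

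Next take losses $L_1,\dots,L_r$ with finite $R(L_j)$, and $\eta>0$. Every convex combination $L$ of the functions $L_j/(R(L_j)+\eta)$ is a loss with $R(L)\le1$, so the previous paragraph applies to it. By the minimax theorem, a single member of $\mathcal P$ satisfies
\[
\E\bigl[L_j(2^{-15}A(\hat w-w))\bigr]\le R(L_j)+\eta\qquad\text{for } j=1,\dots,r .
\]
Each of these conditions defines a closed subset of $\mathcal P$. By compactness, one member satisfies them for all losses and all $\eta>0$. This is the second inequality of the theorem.

In particular, $\Var[\hat w_I]\le2^{30}\sigma_I^2$ for all $I\in\F$. The average of $2^{31}$ independent copies of $\hat w$ is a proper scheme with $O(b)$ samples and
\begin{equation}\label{eq:halfvar}
\Var[\hat w_I]\le\sigma_I^2/2\qquad\text{for all } I\in\F .
\end{equation}
By Jensen's inequality, averaging does not increase any expected loss.
\end{proof}

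\section{Reservoir sampling}\label{sec:res}

We now prove Theorem~\ref{thm:res}. Let $s=O(b)$ be the number of samples in \eqref{eq:halfvar}, and let $N\ge2s$. We ignore queries with $\sigma_I=\infty$.

\subsection{Directions of low variance}

For every set $J$ of $N$ items there is a random vector $\alpha$ supported on $J$ with
\begin{equation}\label{eq:dir}
\alpha_J=0,\qquad\|\alpha\|_2=1,\qquad\E[\alpha_I^2]\le N\sigma_I^2\quad\text{for all } I\in\F .
\end{equation}
To see this, apply \eqref{eq:halfvar} to the weights $1/N$ on $J$. At least $N/2$ items are not sampled, so the error $a=\hat w-w$ always has $\|a\|_2^2\ge1/(2N)$. Take $\alpha=a/\|a\|_2$. Since $\F$ is finite, Carath\'eodory's theorem lets us assume that $\alpha$ takes finitely many values. Let $\pi_J(\alpha)$ be their probabilities.

\subsection{The scheme}

A reservoir is a vector $u\ge0$ of current estimates. A new item enters with its own weight, and two reservoirs are merged by adding their vectors. Whenever the result has more than $2N$ non-zero entries, we reduce it as follows.

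Let $\tau=\tau(u)$ be the unique solution of $\sum_i\min\{1,u_i/\tau\}=N$, and keep it fixed during the reduction. Call an item \emph{open} if $0<u_i<\tau$. Repeat the following step while more than $2N$ entries are non-zero.
\begin{enumerate}
\item Choose a set $J$ of $N$ open items.
\item For each value $\alpha$ of the direction for $J$, let $t_+,t_->0$ be the largest numbers for which $u+t_+\alpha$ and $u-t_-\alpha$ have their entries on $J$ in $[0,\tau]$.
\item Choose $\alpha$ with probability $\pi_J(\alpha)/(Zt_+t_-)$, where $Z$ is the normalizing constant.
\item Add $\Delta$ to $u$, where $\Delta=t_+\alpha$ with probability $t_-/(t_++t_-)$, and $\Delta=-t_-\alpha$ otherwise.
\end{enumerate}
A step preserves both $\sum_iu_i$ and $\sum_i\min\{1,u_i/\tau\}$. Hence at most $N$ items have $u_i\ge\tau$, and there are always enough open items. Each step moves an open item to $0$ or $\tau$, so the reduction terminates.

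Given the past and $\alpha$, the vector $\Delta$ has mean zero and second moment matrix $t_+t_-\alpha\alpha^{\mathsf T}$. The probabilities in step 3 cancel the factor $t_+t_-$. So, given the past, $\E\|\Delta\|_2^2=1/Z$, and \eqref{eq:dir} gives
\begin{equation}\label{eq:step}
\E[\Delta_I^2]\le N\sigma_I^2\ \E\|\Delta\|_2^2 .
\end{equation}

\subsection{The variance}

Fix any order of arrivals and merges. Let $U$ be the sum of all current reservoirs and the true weights of the items that have not yet arrived. Then $U$ is a non-negative martingale with constant total that goes from $w$ to $\hat w$ in a bounded number of steps. So the scheme is proper. Martingale increments are orthogonal, so summing \eqref{eq:step} over the steps gives
\[
\Var[\hat w_I]\le N\sigma_I^2\ \E\|\hat w-w\|_2^2=N\sigma_I^2\ \SV .
\]

It remains to bound $\SV$. If at most $2N$ weights are positive, there is no error. Otherwise let $\tau^*=\tau(w)$, and note that $\tau^*\le W/N$. We claim that $\sum_i\min\{1,U_i/\tau^*\}=N$ at all times, and that every reduction uses a threshold $\tau\le\tau^*$. Indeed, a reservoir is a restriction of $U$ to a set of items, so the first statement implies the second for the next reduction. That reduction only changes entries within $[0,\tau^*]$ and preserves their sum, so the first statement remains true.

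It follows that an item with $w_i\ge\tau^*$ is never changed. Every other item has $\hat w_i\in[0,\tau^*]$ and mean $w_i$. Hence
\[
\SV\le\sum_iw_i\max\{0,\tau^*-w_i\}\le\tau^*W\le W^2/N .
\]
This proves the first line of Theorem~\ref{thm:res}.

The sum in the middle is $\SV^{\mathrm{THR}_N}$, the value of $\SV$ for threshold sampling with $N$ expected samples. Writing $\VS=\Var[\hat w_{[n]}]$, Szegedy and Thorup \cite{ST07} proved that
\[
V_{m:n}=\frac mn\Bigl(\frac{n-m}{n-1}\,\SV+\frac{m-1}{n-1}\,\VS\Bigr),\qquad
V_{m:n}^{\mathrm{OPT}_N}=\frac mn\cdot\frac{n-m}{n-1}\,\SV^{\mathrm{THR}_N}.
\]
Our scheme has $\VS=0$, so the second line follows. This completes the proof of Theorem~\ref{thm:res}.

\medskip
If the aim is to minimize the largest variance over $\F$, the reservoir need not know the competing summary. For each $J$ it can choose the direction that minimizes $\max_{I\in\F}\E[\alpha_I^2]$. This is a semidefinite program in the $N\times N$ matrix $\E[\alpha\alpha^{\mathsf T}]$, and the eigenvectors of the solution give $\pi_J$. The resulting scheme competes with all summaries of size at most $N/C$ at once.

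\section{Unweighted samples and covering numbers}\label{sec:cor}

We give two geometric consequences. In both, the items are points $v_1,\dots,v_n$ of a normed space, and $w$ is a convex combination of them.

Let $P$ and $Q$ be symmetric convex bodies, and let $\|\cdot\|_Q$ be the norm with unit ball $Q$. Following \cite{RR22}, let $\vb_k$ be the least number such that any $k$ vectors in $P$ have a signed sum of $Q$-norm at most $\vb_k$. Let $\ac_k$ be the least number such that, for every $X\subseteq P$, every point of the convex hull of $X$ is within $Q$-distance $\ac_k$ of a plain average of $k$ points of $X$, with repetitions allowed. Reis and Rothvoss proved that $\ac_k\le4\sum_{\ell\ge1}\vb_{k2^\ell}/(k2^\ell)$.

\begin{corollary}\label{cor:disc}
For all $P$, $Q$ and $k$, we have $\ac_k=O(\vb_k/k)$.
\end{corollary}

\begin{proof}
Write the given point as $\sum_iw_iv_i$ with $v_i\in X$, and use the seminorm $\|a\|=\|\sum_ia_i(v_i-v_1)\|_Q$. Since $v_i-v_1\in2P$, any set of at most $k$ items has a signing of seminorm at most $2\vb_k$. Lemma~\ref{lem:half} gives $\rho_{2k}\le8\vb_k/k$. By Theorem~\ref{thm:main}, there is a probability vector $u$ with $s=O(k)$ non-zero entries and $\|u-w\|\le16\vb_k/k$.

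We round $ku$ to integers one bit at a time, as in \cite{LSV86,RR22}. Every subset of the support of $u$ has a signing of seminorm at most $B=2\lceil s/k\rceil\vb_k=O(\vb_k)$. Round $ku$ down to multiples of $2^{-r}$, with $r$ so large that the change has seminorm at most $B$. For $j=r,\dots,1$, take the entries that are odd multiples of $2^{-j}$ and add $2^{-j}$ times such a signing, negated if necessary so that the total does not increase. These changes add up to at most $B$ in seminorm.

We end with a non-negative integer vector of total at most $k$. Give the missing units to item $1$, which costs nothing because $\|e_1\|=0$. After division by $k$, we have an average of $k$ points with error at most $(16\vb_k+2B)/k$.
\end{proof}

Maurey's empirical method \cite{Pis81} uses sparse approximations to cover a convex hull by few balls. The next corollary goes in the opposite direction. It is the form of Theorem~\ref{thm:sim} for deterministic summaries of $b$ bits, with the best constant.

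\begin{corollary}\label{cor:ent}
Let $X$ be a subset of a normed space whose convex hull is covered by $2^b$ balls of radius $\eps$, where $b\ge1$. For $0<\delta\le1$, every point of the convex hull is within $(2+\delta)\eps$ of a convex combination of $O(b\,\delta^{-2}\log(2/\delta))$ points of $X$. The constant $2$ cannot be lowered.
\end{corollary}

\begin{proof}
We may assume $X$ is finite. Let $\|a\|$ be the norm of $\sum_ia_iv_i$, and put $\eta=\delta/8$ and $h=\lceil2b/\eta^2\rceil$. We show that $(1-\eta)\rho_{2h}\le2\eps$. Theorem~\ref{thm:main} then gives error at most $2\eps(1+\eta)/(1-\eta)\le(2+\delta)\eps$.

We may assume $2h\le n$. Split the set $S$ of \eqref{eq:gap}, for $k=2h$, into $h$ pairs. Each $g\in\{-1,1\}^h$ selects one item from each pair. Let $u_g$ be uniform on the selected items. If $g$ and $g'$ have Hamming distance $\ell$, then $\|u_g-u_{g'}\|\ge\rho_{2h}\ell/h$. One of the balls covers the points given by a set $G$ containing at least a $2^{-b}$ fraction of all $g$.

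Let $f(g)$ be the Hamming distance from a random $g$ to $G$, and let $t=\sqrt{hb/2}$. By the bounded differences inequality \cite{McD89}, each of the events $f\le\E f-t$ and $f\ge\E f+t$ has probability at most $e^{-2t^2/h}<2^{-b}$. Since $f=0$ on $G$, the first bound gives $\E f<t$. The second then shows that some point of $-G$ has $f<2t\le\eta h$. So $G$ has two members at distance more than $(1-\eta)h$, and $(1-\eta)\rho_{2h}\le2\eps$.

For the last claim, take the unit vectors of $\ell_1^n$. One ball of radius $1$ covers their convex hull, while their barycenter is at distance at least $2(1-s/n)$ from every convex combination of $s$ of them.
\end{proof}

\section{Concluding remarks}\label{sec:end}

For every family of subset sum queries, we found that the worst-case error of the best sample is given by the Radon gap, up to a constant factor in the sample size. The same quantity limits summaries built from bits, samples and linear measurements. Hence none of them beats unbiased sampling by more than constant factors. For the variance, this remains true when the sample must be kept in a mergeable reservoir.

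We leave two questions open. The first is whether a reservoir with $O(k)$ items can attain error $O(\rho_kW)$ in an arbitrary seminorm, since our streaming proof uses the orthogonality of martingale increments. The second is whether there is a similar characterization for relative errors, where each query must be answered within a factor $1\pm\eps$ of its own value.

\begin{thebibliography}{99}\small
\bibitem{AGHM23} N. Alon, A. Gonen, E. Hazan and S. Moran. Boosting simple learners. \emph{TheoretiCS}, 2023. arXiv:2001.11704.
\bibitem{Ban10} N. Bansal. Constructive algorithms for discrepancy minimization. \emph{FOCS}, 2010.
\bibitem{CCD11} E. Cohen, G. Cormode and N. Duffield. Structure-aware sampling: flexible and accurate summarization. \emph{PVLDB}, 2011. arXiv:1102.5146.
\bibitem{CDKLT11} E. Cohen, N. Duffield, H. Kaplan, C. Lund and M. Thorup. Efficient stream sampling for variance-optimal estimation of subset sums. \emph{SIAM J. Comput.} 40, 2011. arXiv:0803.0473.
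\bibitem{DNTT18} D. Dadush, A. Nikolov, K. Talwar and N. Tomczak-Jaegermann. Balancing vectors in any norm. \emph{FOCS}, 2018.
\bibitem{DT04} J.-C. Deville and Y. Till\'e. Efficient balanced sampling: the cube method. \emph{Biometrika} 91, 2004.
\bibitem{DLT05} N. Duffield, C. Lund and M. Thorup. Learn more, sample less: control of volume and variance in network measurement. \emph{IEEE Trans. Inform. Theory} 51, 2005.
\bibitem{Elt83} J. Elton. Sign-embeddings of $\ell_1^n$. \emph{Trans. Amer. Math. Soc.} 279, 1983.
\bibitem{KL19} Z. Karnin and E. Liberty. Discrepancy, coresets, and sketches in machine learning. \emph{COLT}, 2019. arXiv:1906.04845.
\bibitem{LS24} Y. Li and J. W. Siegel. Entropy-based convergence rates of greedy algorithms. \emph{Math. Models Methods Appl. Sci.} 34, 2024.
\bibitem{LSV86} L. Lov\'asz, J. Spencer and K. Vesztergombi. Discrepancy of set-systems and matrices. \emph{European J. Combin.} 7, 1986.
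\bibitem{MWW93} J. Matou\v{s}ek, E. Welzl and L. Wernisch. Discrepancy and approximations for bounded VC-dimension. \emph{Combinatorica} 13, 1993.
\bibitem{McD89} C. McDiarmid. On the method of bounded differences. \emph{Surveys in Combinatorics}, 1989.
\bibitem{Nik17} A. Nikolov. Tighter bounds for the discrepancy of boxes and polytopes. \emph{Mathematika} 63, 2017.
\bibitem{Pis81} G. Pisier. Remarques sur un r\'esultat non publi\'e de B. Maurey. \emph{S\'eminaire d'Analyse Fonctionnelle}, 1980--81.
\bibitem{RR22} V. Reis and T. Rothvoss. Approximate Carath\'eodory bounds via discrepancy theory. arXiv:2207.03614, 2022.
\bibitem{Sau72} N. Sauer. On the density of families of sets. \emph{J. Combin. Theory Ser. A} 13, 1972.
\bibitem{ST07} M. Szegedy and M. Thorup. On the variance of subset sum estimation. \emph{ESA}, 2007.
\bibitem{VC71} V. Vapnik and A. Chervonenkis. On the uniform convergence of relative frequencies of events to their probabilities. \emph{Theory Probab. Appl.} 16, 1971.
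\bibitem{WY} Z. Wei and K. Yi. The space complexity of 2-dimensional approximate range counting. \emph{SODA}, 2013. arXiv:1207.4382.
\end{thebibliography}

\end{document}
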